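\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathsf K}
\newcommand{\Z}{\mathsf Z}
\newcommand{\g}{\mathsf g}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\FG}{F_{\mathrm{GUE}}}
\newcommand{\KA}{K_{\mathrm{Ai}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Tracy--Widom fluctuations for sticky Brownian motions at all velocities}
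\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quenched probability that a particle in a Howitt--Warren flow travels a distance $x$ in time $t$. For the uniform flow with stickiness $\lambda$, we prove that its logarithm, once normalized, is within Kolmogorov distance $C(t/x^2)^{1/3}+C(\lambda^2t^3/x^4)^{1/3}$ of the Tracy--Widom GUE law, where $C$ is an absolute constant. This covers every fixed velocity, as conjectured by Barraquand and Rychnovsky, and the whole regime $x\gg t^{3/4}$. We derive limit theorems for bounded intervals and for the extremal particle. We also prove that the Tracy--Widom limit holds for every nondegenerate Howitt--Warren flow, solvable or not, when $t^{3/4}\ll x\le t^{15/17-\e}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
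Sticky Brownian motions can be realized as independent particles in a common random environment, called a Howitt--Warren flow \cite{LJR,HW,SSS}. Given the environment, the probability that a particle travels unusually far behaves like the partition function of a directed polymer. Its logarithm is therefore expected to belong to the Kardar--Parisi--Zhang (KPZ) universality class.

Following the work of Barraquand and Corwin \cite{BC} on the beta random walk, Barraquand and Rychnovsky \cite[Theorem 1.15]{BR} proved Tracy--Widom fluctuations for one solvable flow, the uniform one. Their theorem holds along rays $x=x(\theta)t$ with $\theta<1$, that is, for velocities above about $1.35\lambda$. They conjectured that it holds for all $\theta>0$, that half-lines can be replaced by bounded intervals, and that the limit is the same for more general flows. A similar restriction on $\theta$ remains in later work on the beta random walk \cite{OPR}.

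Closer to the diffusive scale, Das, Drillick and Parekh \cite{DDP} proved that every nondegenerate Howitt--Warren flow converges to the KPZ equation at distances $x\asymp t^{3/4}$, as predicted in \cite{LDT,BLD}. They conjectured Tracy--Widom fluctuations whenever $x\gg t^{3/4}$. For shorter distances see \cite{DP}, and for a universality result for discrete walks near the coordinate axis see \cite{GRSZ}.

In this paper we prove the first two conjectures of \cite{BR}. We prove the conjecture of \cite{DDP} in full for the uniform flow, and in a polynomial range of $x$ for all flows.

\subsection{Definitions}
Let $\nu$ be a finite nonzero measure on $[0,1]$. The \emph{$n$-point sticky Brownian motions} with characteristic measure $\nu$ and no drift are the continuous martingales $X_1,\dots,X_n$, unique in law \cite{HW,SSS}, with the following two properties. First, $d\langle X_i,X_j\rangle=\mathbf 1_{X_i=X_j}ds$. Second, for each nonempty set $\Delta$ of indices, $\max_{i\in\Delta}X_i$ has drift $2\sum_{j=0}^{m-2}\int(1-u)^j\nu(du)$ when the maximum is attained by $m$ indices. The \emph{Howitt--Warren flow} $(\K_{s,t})_{s\le t}$ is the associated flow of random probability kernels. It is stationary, it has independent increments, and $\E\prod_i\K_{0,t}(x_i,dy_i)$ is the transition law of the $n$-point motion. The flow is \emph{uniform with stickiness $\lambda$} if $\nu(du)=\frac\lambda2du$. We put
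\[
\Z=\Z(t,x)=\K_{0,t}(0,[x,\infty)).
\]
We use the following properties. The first is immediate from the definition.
\begin{itemize}
\item[(P1)] The $n$-point motion depends only on the moments of $\nu$ of order at most $n-2$. The law of $\Z$ is invariant under $(\nu,t,x)\mapsto(L\nu,t/L^2,x/L)$.
\item[(P2)] The $n$-point motions are diffusive limits of those of nearest-neighbour random walks in i.i.d.\ space-time environments \cite[Appendix A]{SSS}.
\item[(P3)] The flow has a version for which $y\mapsto\K_{s,t}(y,[y',\infty))$ is nondecreasing and right-continuous. This is the version of \cite[Section 3]{SSS} in which $\K_{s,t}(y,\cdot)$ is the conditional law of the rightmost path from $(y,s)$ in a Brownian web.
\end{itemize}

\subsection{Results}
Let $\psi=\Gamma'/\Gamma$ and $\psi_j=\psi^{(j)}$. For $\lambda,t,x>0$ set
\[
G(z)=\lambda x\,\psi(z)+\tfrac12\lambda^2t\,\psi_1(z).
\]
The function $G''$ has a unique positive zero $\theta$, given by $x/t=x(\theta):=-\lambda\psi_3(\theta)/(2\psi_2(\theta))$ (see Appendix \ref{app}). Define
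\[
\cI=G'(\theta),\qquad \sigma=\big(-\tfrac12G'''(\theta)\big)^{1/3},\qquad N=\sigma\min(\theta,1),\qquad \Xi=\frac{\log\Z+\cI+\psi(\theta)}{\sigma}.
\]
In the notation of \cite{BR}, $\cI=\lambda^2tJ(x/\lambda t)$ and $\sigma=t^{1/3}\sigma(\theta)$. Up to absolute constants,
\[
N^3\asymp\min\Big(\frac{x^2}{t},\ \frac{x^4}{\lambda^2t^3}\Big).
\]
Let $\FG(r)=\det(1-\KA)_{L^2(r,\infty)}$ be the Tracy--Widom distribution function.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for the uniform flow and all $\lambda,t,x>0$,
\[
\sup_{r\in\R}\big|\P(\Xi\le r)-\FG(r)\big|\le C/N .
\]
\end{theorem}

For fixed $\theta$ the shift $\psi(\theta)$ is a constant. Hence the Tracy--Widom theorem and the large deviation principle of \cite[Theorems 1.15 and 1.13]{BR} hold at every positive velocity, the former with error $O(t^{-1/3})$. For fixed $\lambda$ and $t\to\infty$, the error tends to zero exactly when $x\gg t^{3/4}$. This threshold is optimal, because at $x\asymp t^{3/4}$ the limit is the KPZ equation at a finite time \cite{DDP}. The theorem also applies when $t$ is fixed and $x\to\infty$.

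\begin{corollary}\label{cor:max}
Let $X_1,\dots,X_n$ be uniform sticky Brownian motions started at $0$. Let $n,\lambda,t$ vary so that $(\log n)^{-2}\ll\lambda^2t\ll(\log n)^2$. Let $x_0$ be the value of $x$ for which $\cI=\log n$, and let $\theta_0,\sigma_0$ be the corresponding parameters. Then
\[
\sigma_0^{-1}\Big(\lambda\psi_1(\theta_0)\big(\max_iX_i(t)-x_0\big)+\psi(\theta_0)\Big)
\]
converges in distribution to $\FG$.
\end{corollary}

In \cite[Corollary 1.17]{BR} this was obtained when $\log n/t$ is a large enough constant.

\begin{theorem}\label{th:local}
Fix $\lambda,\xi,a>0$ and let $x=\xi t$. For the uniform flow, $\sigma^{-1}\big(\log\K_{0,t}(0,[x,x+a))+\cI\big)$ converges in distribution to $\FG$ as $t\to\infty$.
\end{theorem}

The last result concerns flows for which no exact formula is known.

\begin{theorem}\label{th:univ}
Let $\nu$ be any finite nonzero measure on $[0,1]$, and define $\Xi$ using $\lambda=2\nu([0,1])$. Fix $\e>0$. If $t\to\infty$ and
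\[
t^{3/4}\ll x\le t^{15/17-\e},
\]
then $\Xi$ converges in distribution to $\FG$. More generally, let $k\ge2$ and suppose that $\int u^j\nu(du)=\frac{\lambda}{2(j+1)}$ for $0\le j\le k-2$. Then the same holds for $t^{3/4}\ll x\le t^{1-\frac2{9k-1}-\e}$.
\end{theorem}

For example, if $\nu$ is symmetric about $1/2$, one may take $k=3$, and the exponent is $12/13$.

\begin{remark}
Universality at a fixed velocity $x/t$ is not proved here and remains open. We do not prove that the exponent $15/17$ is sharp for the centering above.
\end{remark}

\subsection{Integrability}
Our only integrable input is \cite[Theorem 1.11]{BR}. Let $g=\Gamma e^G$ and $S(s)=\pi/\sin(\pi s)$. For the uniform flow and $\zeta>0$, it states that
\begin{equation}\label{eq:BR}
\E e^{-\zeta\Z}=\det(1-K)_{L^2(\cC_0)},\qquad
K(v,v')=\int_{\frac12+\ii\R}S(s)\,\zeta^s\frac{g(v)}{g(v+s)}\,\frac{1}{s+v-v'}\,\frac{ds}{2\pi\ii}.
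\end{equation}
Here $\cC_0$ is a positively oriented circle with diameter $[0,\delta]$, for any small $\delta>0$, and it carries the measure $dv/2\pi\ii$. All determinants are defined by their Fredholm series.

A saddle point analysis requires a closed contour through $0$ and $\theta$. When $\theta\ge1$, such a contour meets its own integer translates, and the poles of $S$ obstruct the deformation. For the log-gamma polymer the analogous poles are handled with unbounded contours and residue estimates \cite{BCD}. We proceed differently.

\subsection{Outline of the proofs}
In Section \ref{sec:asym} we write $S$ as the Laplace transform of a Fermi factor. This device is familiar from \cite{ACQ,IS,CC}. We cut the Laplace integral at a suitable level. The main piece has no poles in the right half-plane. The remainder is a mixture of exponentials, each of which has its own saddle point.

In Section \ref{sec:contours} we show that $\Re G$ has a single minimum on each vertical half-line. The curve of these minima then serves as a contour for all the exponentials at once. This curve lies in the level set $\Im G'=0$, which was used in \cite[Section 3]{BR} to locate critical points.

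Section \ref{sec:univ} proves Theorem \ref{th:univ} by Lindeberg replacement, one unit of time after another. Moment matching with a solvable model was used for polymers by Krishnan and Quastel \cite{KQ} and Ransford \cite{Ra}, and for weakly disordered random walks in \cite{OPR}. As far as we remember, the exponent $2/17$ also appears for lattice polymers in a preprint of P.~Agarwal, which we could not consult. Appendix \ref{app} collects estimates on polygamma functions.

\section{Asymptotic analysis of the Fredholm determinant}\label{sec:asym}

Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:laplace}
Let $H(r)=\E\exp(-e^{\sigma(\Xi-r)})$. For the uniform flow, $\sup_r|H(r)-\FG(r)|\le C/N$.
\end{proposition}

\subsection{Setup}
By (P1) we take $\lambda=1$. In Sections \ref{sec:asym} and \ref{sec:contours}, $c$ and $C$ are positive absolute constants, and we may assume that $N$ exceeds a large absolute constant. Put
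\[
\vartheta=\min(\theta,1),\qquad \Lambda=\sigma\theta,\qquad \theta_\pm=\theta\pm1/\sigma,\qquad \alpha_*=\e_1\vartheta,\qquad \ell=\e_0\sqrt\Lambda,\qquad Y=C_0\theta .
\]
Here $\e_0,\e_1$ are small absolute constants and $C_0$ is a large one. Note that $N=\min(\sigma,\Lambda)$. The symbol $\cL$ stands for any quantity of the form $C\Lambda^Ce^{C\theta}$. Since $\theta\le\Lambda/N$, a factor $\cL$ can always be absorbed into a factor $e^{-c\Lambda}$ by decreasing $c$.

Fix $|r|\le\log N$ and define
\[
f(z)=G(z)-G(\theta)-\cI\,(z-\theta),\qquad \gamma(z)=\frac{\Gamma(z)}{\Gamma(\theta)}e^{-\psi(\theta)(z-\theta)},\qquad \phi(z)=\gamma(z)e^{f(z)+\sigma r(z-\theta)} .
\]
Take $\log\zeta=\cI+\psi(\theta)-\sigma r$ in \eqref{eq:BR}, and let $\cC_0$ have diameter $[0,\alpha_*/2]$. Then $H(r)=\det(1-K)$ with
\begin{equation}\label{eq:K}
K(v,v')=\int_{\alpha_*+\ii\R}S(z-v)\frac{\phi(v)}{\phi(z)}\,\frac1{z-v'}\,\frac{dz}{2\pi\ii}.
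\end{equation}
The shift of the line of integration crosses no pole, and the integrand decays exponentially in vertical strips.

We record some consequences of Lemma \ref{lem:app}. For $z=\theta+w/\sigma$ with $|w|\le\Lambda/2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(z)=-\tfrac13w^3+O(|w|^4/\Lambda),\qquad f'(z)/\sigma=-w^2+O(|w|^3/\Lambda),\qquad \log\gamma(z)=O(|w|^2/\Lambda).
\end{equation}
Hence, for $w=\pm1+\ii y$ with $|y|\le\ell$,
\begin{equation}\label{eq:local}
\pm\Re f(z)\ge\tfrac34y^2-1,\qquad \big|\phi(z)^{\mp1}-e^{\pm(w^3/3-rw)}\big|\le C\Lambda^{-1}e^{-r-y^2/2}.
\end{equation}
We choose $C_0$ so that $Y/4\ge\max(\theta,t/x)$, and so that $|G'(z)|\le\cI/2$ whenever $\Re z\ge-\frac12$ and $|\Im z|\ge Y$. In this region
\begin{equation}\label{eq:horiz0}
\Re f'(z)\le-\cI/2\le-c\sigma\Lambda^2 .
\end{equation}
For $|\Im z|=Y$ and $-\frac12\le\Re z\le\theta_+$ we have $|\psi(z)-\psi(\theta)|\le C/\vartheta\le C\sigma$, and therefore
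\begin{equation}\label{eq:horiz}
\Re(\phi'/\phi)(z)\le-\sigma .
\end{equation}
Finally, $\gamma\ge1$ on $(0,\infty)$ by log-convexity. The product formula for $\Gamma$ gives
\begin{equation}\label{eq:gamma}
1\le\Gamma(\alpha)/|\Gamma(\alpha+\ii y)|\le(1+|y|/\alpha)e^{\pi|y|/2}\qquad(\alpha>0).
\end{equation}

\subsection{Steep descent contours}
For $0<\alpha\le\theta$ define
\[
m(\alpha)=\inf_{y\in\R}\Re f(\alpha+\ii y),\qquad \mu(\alpha)=m(\alpha)+\log\gamma(\alpha)+\sigma r(\alpha-\theta).
\]
The next proposition is proved in Section \ref{sec:contours}.

\begin{proposition}\label{prop:contour}
There is a $C\Lambda^5$-Lipschitz function $\eta:[0,\theta]\to[0,Y/4]$ with the following properties. It vanishes only at $0$ and $\theta$, it satisfies $\eta(\alpha)/\alpha\to\sqrt3$ as $\alpha\to0$, and:
\begin{itemize}
\item[(a)] $|\phi(\alpha\pm\ii\eta(\alpha))|\le e^{\mu(\alpha)+1}$ for $0<\alpha\le\theta$.
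\item[(b)] $|\phi(\alpha+\ii y)|\ge e^{\mu(\alpha)}/\cL$ for $\alpha_*\le\alpha\le\theta$ and $|y|\le Y$.
\item[(c)] $\mu$ is continuous, and is increasing on $(0,\alpha_*]$. The quantity $\mu(\alpha)+\Lambda(\theta_+-\alpha)$ is at most $\log\cL$ on $(0,\theta]$, and at most $-c\Lambda$ on $(0,\theta_-]$.
\item[(d)] $\Re f(\theta_++\ii y)\ge c\Lambda$ for $|y|\ge\ell/\sigma$. Moreover $\eta(\theta_-)>\ell/\sigma$, and $\Re f(\theta_-+\ii y)\le-c\Lambda$ for $\ell/\sigma\le|y|\le\eta(\theta_-)$.
\end{itemize}
\end{proposition}

Let $\cC$ be the positively oriented closed curve formed by the graphs of $\pm\eta$. Apart from the point $0$, it lies in the rectangle $\mathcal R=\{0<\Re v\le\theta,\ |\Im v|\le Y/4\}$. The function $\phi(v)$ vanishes faster than any power as $v\to0$ between $\cC_0$ and $\cC$, because $G(v)\sim t/(2v^2)$. We may therefore deform $\cC_0$ into $\cC$ in the integral of $\phi$ times any bounded analytic function on $\mathcal R$.

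For $\alpha\ge\alpha_*$, let $\cD_\alpha$ be the polygonal path with successive vertices $\alpha_*-\ii Y$, $\alpha-\ii Y$, $\alpha+\ii Y$, $\alpha_*+\ii Y$. Let $\cD_{\rm out}$ consist of the path from $\alpha_*+\ii Y$ through $-\frac12+\ii Y$ to $-\frac12+\ii\infty$, together with its mirror image. Put $\cD=\cD_{\theta_+}\cup\cD_{\rm out}$, oriented upwards.

\subsection{Localizing the integrals}
For $0<\Re s<1$ we have $S(s)=\int_\R e^{as}(1+e^a)^{-1}da$. Let $S_1$ be the part of this integral over $a<\Lambda$. It has the meromorphic continuation
\[
S_1(s)=\sum_{j\ge0}\frac{(-1)^j}{s+j}+\int_0^\Lambda\frac{e^{as}}{1+e^a}\,da ,
\]
which is analytic for $\Re s>0$. Pairing consecutive terms bounds the series by $\int_\R|s+u|^{-2}du=\pi/|\Im s|$. Thus
\begin{equation}\label{eq:S1}
\begin{gathered}
|S_1(s)|\le e^{\Lambda\Re s}/\Re s\quad(\Re s>0),\qquad |S_1(s)|\le\pi/|\Im s|+e^{\Lambda(\Re s)_+},\\
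|S_1(s)-1/s|\le3\quad(0<\Re s\le\tfrac12).
\end{gathered}
\end{equation}
Set $S_z(v)=S_1(z-v)$ for $z\in\cD_{\theta_+}$, and $S_z(v)=S(z-v)$ for $z\in\cD_{\rm out}$. Let $\Omega$ be the disjoint union of $\cD$, with measure $dz/2\pi\ii$, and $(\Lambda,\infty)$, with measure $da$. Define
\begin{align*}
A_z(v)&=\phi(v)S_z(v),& B_z(v)&=\frac1{\phi(z)(z-v)},\\
A_a(v)&=\phi(v)e^{-av},& B_a(v)&=\frac1{1+e^a}\int_{\cD_{\theta_+}}\frac{e^{az}}{\phi(z)(z-v)}\frac{dz}{2\pi\ii}.
\end{align*}

\begin{lemma}\label{lem:swap}
We have $H(r)=\det(1-M)_{L^2(\Omega)}$, where $M(\omega,\omega')=\oint_{\cC}B_\omega(v)A_{\omega'}(v)\frac{dv}{2\pi\ii}$.
\end{lemma}

\begin{proof}
In \eqref{eq:K}, deform the part $|\Im z|\ge Y$ of the line into $\cD_{\rm out}$. On the remaining segment write $S=S_1+(S-S_1)$. In both terms the segment can be deformed into $\cD_{\theta_+}$, provided that in the second term this is done for each fixed $a$. This gives $K(v,v')=\int_\Omega A_\omega(v)B_\omega(v')\,d\omega$ on $\cC_0$.

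The function $\sup_{\cC_0}|A_\omega|\,\sup_{\cC_0}|B_\omega|$ is integrable on $\Omega$. It decays exponentially along $\cD$, and it is $O(e^{-(1-\alpha_*)a})$ as $a\to\infty$, as one sees by computing $B_a$ on the original segment. Expanding the determinants over permutations and applying Fubini's theorem, we see that the Fredholm series of $K$ agrees term by term with that of $\oint_{\cC_0}B_\omega A_{\omega'}\,dv/2\pi\ii$. Finally, $B_\omega$ and $A_{\omega'}/\phi$ are bounded and analytic on $\mathcal R$, so $\cC_0$ can be deformed into $\cC$.
\end{proof}

For $a>\Lambda$ let $W(a)=\max_{\alpha_*\le\alpha\le\theta}(\mu(\alpha)-a\alpha)$, and let $\alpha_a$ be a maximizer. Define weights on $\Omega$ by
\[
b(z)=|\phi(z)|^{-1},\quad d(z)=\sigma e^{-\frac{3\pi}4(|\Im z|-Y)_+},\qquad b(a)=e^{-W(a)-a},\quad d(a)=e^{W(a)+a\alpha_*}.
\]
Let $\Omega_0=\{\theta_++\ii y/\sigma:|y|\le\ell\}$ and $\Omega_1=\Omega\setminus\Omega_0$.

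\begin{lemma}\label{lem:bounds}
We have $|M(\omega,\omega')|\le\cL\,b(\omega)d(\omega')$ for all $\omega,\omega'\in\Omega$. Moreover,
\[
\int_{\Omega_0}b\,d\,|d\omega|\le\cL,\qquad \int_{\Omega_1}b\,d\,|d\omega|\le e^{-c\Lambda}.
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:A}
|A_\omega(v)/\phi(v)|\le\cL\,d(\omega)\,e^{-\mu(\Re v)}\qquad(v\in\mathcal R).
\end{equation}
For $\omega=a$, this follows from the definition of $W$ and the monotonicity of $\mu$ on $(0,\alpha_*]$. For $\omega=z$, either $\Re(z-v)\ge1/\sigma$ with $z$ on the vertical side of $\cD_{\theta_+}$, or $|\Im(z-v)|\ge\frac34|\Im z|\ge1/\sigma$. So \eqref{eq:S1} and $|S(s)|\le\pi/\sinh(\pi|\Im s|)$ give
\begin{equation}\label{eq:Sz}
|S_z(v)|\le C\,d(z)\,e^{\Lambda(\theta_+-\Re v)} .
\end{equation}
Now \eqref{eq:A} follows from Proposition \ref{prop:contour}(c). Together with part (a), it gives $|A_\omega|\le\cL\,d(\omega)$ on $\cC$.

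The distance between $\cC$ and $\cD$ is at least $1/\sigma$, and $\cC$ has length at most $C\Lambda^6/\sigma$. This proves the bound on $M(z,\omega')$.

To bound $M(a,\omega')$, we move the contour in $B_a$ to $\cD_{\alpha_a}$. For $v\in\cC$ with $\Re v\ne\alpha_a$,
\[
(1+e^a)B_a(v)=\int_{\cD_{\alpha_a}}\frac{e^{az}}{\phi(z)(z-v)}\frac{dz}{2\pi\ii}+\mathbf 1_{\Re v>\alpha_a}\frac{e^{av}}{\phi(v)} .
\]
On the vertical side of $\cD_{\alpha_a}$ we have $|e^{az}/\phi(z)|\le\cL e^{-W(a)}$ by Proposition \ref{prop:contour}(b). By \eqref{eq:horiz} the same bound holds on the horizontal sides. Since $|dv|\le C\Lambda^5\,d(\Re v)$ on $\cC$,
\[
\int_\cC\int_{\cD_{\alpha_a}}\frac{|dz|\,|dv|}{|z-v|}\le C\Lambda^5\theta\le\cL .
\]
So the first term contributes at most $\cL\,b(a)d(\omega')$ to $M(a,\omega')$. The second term leads to the integral of the analytic function $e^{av}A_{\omega'}(v)/\phi(v)$ over the arc of $\cC$ to the right of $\alpha_a$. Replace this arc by its vertical chord. On the chord, \eqref{eq:A} bounds the integrand by $\cL\,d(\omega')e^{-W(a)}$. This proves the first assertion.

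The integral over $\Omega_0$ is controlled by \eqref{eq:local}. The set $\Omega_1$ has four parts.

(1) On $(\Lambda,\infty)$ we have $b\,d\le e^{-a/2}$.

(2) On the rest of the vertical side of $\cD_{\theta_+}$, Proposition \ref{prop:contour}(d) and \eqref{eq:gamma} give $b\le\cL e^{-c\Lambda}$. Here $d=\sigma$, and the length is at most $C\Lambda/\sigma$.

(3) On the horizontal parts of $\cD$, \eqref{eq:horiz} then gives $b(z)\le\cL e^{-c\Lambda}e^{-\sigma(\theta_+-\Re z)}$, and again $d=\sigma$.

(4) Let $z=-\frac12+\ii y$ with $|y|\ge Y$. Integrating \eqref{eq:horiz0} from $\theta_++\ii y$ gives $\Re f(z)\ge c\sigma\Lambda^2(\theta+1)$. Also $|\Gamma(z)|^{-1}\le(1+|y|)e^{\pi|y|/2}$, and the other factors of $1/\phi(z)$ are at most $e^{C\sigma(\theta+1)\log\Lambda}$. Hence $b\,d\le e^{-c\sigma\Lambda^2}(1+|y|)e^{-\pi|y|/4}$.

Each part contributes at most $e^{-c\Lambda}$.
\end{proof}

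\subsection{Convergence to the Tracy--Widom distribution}
For $z=\theta+w/\sigma$ and $z'=\theta+w'/\sigma$ on the line $\theta_++\ii\R$, set
\[
M_0(z,z')=\sigma\int_{-1+\ii\R}\frac{e^{w^3/3-rw}}{e^{u^3/3-ru}}\,\frac1{(w-u)(w'-u)}\,\frac{du}{2\pi\ii}.
\]

\begin{lemma}\label{lem:near}
For $z,z'\in\Omega_0$ we have $|M(z,z')-M_0(z,z')|\le C\sigma N^{-1}e^{-2r}e^{-(\Im w)^2/2}$.
\end{lemma}

\begin{proof}
Replace the arc of $\cC$ to the right of $\theta_-$ by its vertical chord. On the remaining part of $\cC$ we have $|A_{z'}|\le\sigma e^{-c\Lambda}$, by \eqref{eq:Sz} and Proposition \ref{prop:contour}(a),(c). By part (d) and \eqref{eq:gamma}, the same bound holds on the part of the chord where $|\Im v|\ge\ell/\sigma$. These parts contribute at most $\sigma b(z)e^{-c\Lambda}$.

On the central part of the chord write $v=\theta+u/\sigma$. Then $\Re(z'-v)=2/\sigma$, so \eqref{eq:S1} gives $S_1(z'-v)/\sigma=(w'-u)^{-1}+O(1/\sigma)$. Apply \eqref{eq:local} to $\phi(v)$ and to $1/\phi(z)$. Extending the $u$-integral to the whole line costs another term of order $\sigma e^{-c\Lambda}|e^{w^3/3-rw}|$. Since $e^{-c\Lambda}\le e^{-r}/N$, the lemma follows.
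\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
For a kernel $E$ put $\|E\|_*=\int\sup_{\omega'}|E(\omega,\omega')|\,|d\omega|$. This norm is submultiplicative. Kernels of finite norm become bounded kernels on a finite measure space after a change of measure, so their Fredholm determinants are multiplicative. Hadamard's inequality gives $|\det(1-E)-1|\le C\|E\|_*$ when $\|E\|_*\le1$.

Conjugate $M$ to $D(\omega)M(\omega,\omega')/D(\omega')$, where $D=d$ on $\Omega_0$ and $D=e^{c_1\Lambda}d$ on $\Omega_1$, with $c_1$ small. This leaves the block $\Omega_0\times\Omega_0$ unchanged. By Lemma \ref{lem:bounds}, the other blocks now have norm at most $e^{-c\Lambda}$.

Next, adjoin to $\Omega$ a disjoint copy $\Omega_2$ of $(\theta_++\ii\R)\setminus\Omega_0$. Regard $M_0$ as a kernel on $\Omega_0\cup\Omega_2$, and extend it by zero. Extend $M$ by zero on the rows indexed by $\Omega_2$, and by $M_0$ on the remaining entries of the columns indexed by $\Omega_2$. Neither determinant changes. With $r_-=\max(-r,0)$, Lemma \ref{lem:near} gives
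\[
\|M-M_0\|_*\le Ce^{2r_-}/N .
\]

Writing $(w-u)^{-1}=\int_0^\infty e^{-\tau(w-u)}d\tau$, we factor $M_0=UV$ through $L^2(r,\infty)$, with
\[
U(z,\tau)=\sigma e^{w^3/3-\tau w},\qquad V(\tau,z')=\int_{-1+\ii\R}\frac{e^{-u^3/3+\tau u}}{w'-u}\frac{du}{2\pi\ii}.
\]
The product $VU$ is the usual double integral for $\KA$. Hence $\det(1-M_0)=\FG(r)$, and $(1-M_0)^{-1}=1+R$ with $R=U(1-\KA)^{-1}V$. Let $1>\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $\KA$ on $L^2(r,\infty)$, and put $\rho(r)=(1-\lambda_1)^{-1}$. We have $\|U(z,\cdot)\|_2\le C\sigma e^{-r-(\Im w)^2}$ and $\|V(\cdot,z')\|_2\le Ce^{-r}$, so $\|R\|_*\le C\rho(r)e^{2r_-}$. Therefore
\[
1-M=(1-M_0)(1-E),\qquad \|E\|_*\le\delta(r):=C_1\rho(r)e^{4r_-}/N,
\]
for an absolute constant $C_1\ge1$. If $\delta(r)\le1$, it follows that $|H(r)-\FG(r)|\le C\FG(r)\delta(r)$. Now
\[
\FG(r)\rho(r)=\prod_{j\ge2}(1-\lambda_j)\le e^{1-\operatorname{tr}\KA}\le Ce^{-cr_-^{3/2}},
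\]
so $\FG(r)\delta(r)\le C/N$ for every $r$.

The function $\delta$ is continuous and nonincreasing, and $\delta(r_*)=1$ for some $r_*\in[-\log N,0]$. We have thus proved the proposition on $[r_*,\log N]$. Moreover $\FG(r_*)\le C/N$ and $1-\FG(\log N)\le C/N$. The monotonicity of $H$ and $\FG$ extends the bound to all of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the classical smoothing argument. Let $\mathcal G$ be a standard Gumbel variable independent of $\Xi$, so that $H(r)=\P(\Xi+\mathcal G/\sigma\le r)$. Put $\Delta(r)=\P(\Xi\le r)-\FG(r)$ and $\Delta^*=\sup|\Delta|$. Since $\FG$ is Lipschitz and $\sigma\ge N$, Proposition \ref{prop:laplace} gives $|\E\Delta(r-\mathcal G/\sigma)|\le C/N$ for all $r$.

We also have $\Delta(r')\ge\Delta(r)-C(r'-r)$ for $r'\ge r$. Let $p=\P(|\mathcal G|\le2)>3/4$. Evaluating the previous bound at $r\pm2/\sigma$ gives $\pm p\,\Delta(r)\le(1-p)\Delta^*+C/N$. Hence $(2p-1)\Delta^*\le C/N$.
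\end{proof}

\subsection{The extremal particle and bounded intervals}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Take $\lambda=1$. By Lemma \ref{lem:app}, at $x_0$ we have $N^3\asymp\min(\cI^2/t,(t\cI^2)^{1/3})\to\infty$. Also $n\to\infty$. The particles are conditionally independent, and $|(1-\Z)^n-e^{-n\Z}|\le1/n$. So Proposition \ref{prop:laplace} gives
\begin{equation}\label{eq:max}
\P\big(\max_iX_i(t)<x\big)=\FG\Big(\frac{\cI+\psi(\theta)-\log n}{\sigma}\Big)+O\Big(\frac1N+\frac1n\Big).
\end{equation}
Fix $r$ and take $x=x_0+(\sigma_0r-\psi(\theta_0))/\psi_1(\theta_0)$. Let $\Lambda_0=\sigma_0\theta_0$. Since $x_0\psi_1(\theta_0)\asymp\sigma_0\Lambda_0^2$, we have $x/x_0=1+O(\kappa)$ with $\kappa=\Lambda_0^{-2}\log\Lambda_0$.

Differentiating $G''(\theta)=0$ gives $\partial_x\theta=\psi_2(\theta)/(2\sigma^3)=O(\theta/x)$. Hence between $x_0$ and $x$, the quantities $\theta$, $\sigma$ and $\psi_1(\theta)$ change by factors $1+O(\kappa)$, and $\psi(\theta)$ changes by $O(\kappa\sigma_0)$. As $\partial_x\cI=\psi_1(\theta)$, the argument of $\FG$ in \eqref{eq:max} is $r+O(\kappa\log\Lambda_0)$, which tends to $r$.
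\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Take $\lambda=1$. In this proof constants may depend on $\xi$ and $a$. The interval is contained in the half-line, so by Theorem \ref{th:main} we only need a lower bound in distribution.

Consider a time $s\ge1$ and a distance $y\ge cs$ with $y\to\infty$. For these parameters, Lemma \ref{lem:app} gives $N\to\infty$, $\psi(\theta)=o(\sigma)$, $\cI\asymp y^3/s^2$ and $\sigma/\psi_1(\theta)\asymp(s^2/y)^{1/3}$. The function $\cI$ is convex in the distance, with slope $\psi_1(\theta)$. Applying Theorem \ref{th:main} at $y$ and at $y+L$, we obtain
\begin{equation}\label{eq:window}
\P\big(\K_{0,s}(0,[y,y+L))\ge\tfrac12\Z(s,y)\big)\to1\qquad\text{if }(s^2/y)^{1/3}\ll L\le y .
\end{equation}

Split $[0,t]$ into four consecutive periods of lengths $s_0$, $s_1=t^{1/2}$, $s_2=t^{1/4}$, $s_3=1$, with kernels $\K^{(0)},\dots,\K^{(3)}$. Define $\mathcal A_j=[y_j,y_j+L_j)$, where
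\[
(L_0,L_1,L_2,L_3)=(t^{2/5},t^{1/5},t^{1/10},a),\quad y_3=\xi t,\quad y_2=y_3-2L_2,\quad y_{j-1}=y_j-\xi s_j\ \ (j=1,2).
\]
Since $y_0=\xi s_0+O(t^{1/10})$, Theorem \ref{th:main} and \eqref{eq:window} show that $\sigma^{-1}(\log\K^{(0)}(0,\mathcal A_0)+s_0J(\xi))$ converges to $\FG$. They also show that, with probability tending to one uniformly in $y\in\mathcal A_{j-1}$,
\[
\log\K^{(j)}(y,\mathcal A_j)\ge-s_jJ(\xi)-t^{1/4}\quad(j=1,2),\qquad \log\K^{(3)}(y,\mathcal A_3)\ge-Ct^{3/10}.
\]
The mass distribution at the start of period $j$ is independent of $\K^{(j)}$. By Markov's inequality, with probability tending to one, at least half of its mass in $\mathcal A_{j-1}$ sits at points $y$ for which the corresponding bound holds. Hence, with probability tending to one,
\[
\log\K_{0,t}(0,\mathcal A_3)\ge\log\K^{(0)}(0,\mathcal A_0)-(t-s_0)J(\xi)-Ct^{3/10}.
\]
Since $\sigma\asymp t^{1/3}$ and $3/10<1/3$, the theorem follows.
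\end{proof}

\section{Construction of steep descent contours}\label{sec:contours}

Note that $\partial_y\Re f(\alpha+\ii y)=-\Im G'(\alpha+\ii y)$. The next lemma determines the sign of this derivative in the whole quadrant. Its proof is a variation-diminishing argument, of the kind used in the theory of total positivity.

\begin{lemma}\label{lem:sign}
If $\alpha\ge\theta$, then $\Im G'(\alpha+\ii y)<0$ for all $y>0$. If $0<\alpha<\theta$, there is $y(\alpha)\in(0,\frac{3t}{4x}]$ such that $\Im G'(\alpha+\ii y)$ is positive for $0<y<y(\alpha)$ and negative for $y>y(\alpha)$. With $y(\theta)=0$, the function $y(\cdot)$ is smooth on $(0,\theta)$ and continuous on $(0,\theta]$.
\end{lemma}

\begin{proof}
Let $\kappa=2x/t$, and for $y>0$ put
\[
P(\alpha,y)=-\Im\psi_1(\alpha+\ii y)=\sum_{j\ge0}\frac{2(\alpha+j)y}{((\alpha+j)^2+y^2)^2},\qquad Q=\frac2t\Im G'(\alpha+\ii y)=-\partial_\alpha P-\kappa P .
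\]
Term by term, $-\partial_\alpha P\le\frac3{2y}P$. So $Q<0$ for $y>3t/(4x)$. For $\tau>-1$ define
\[
T_\tau(y)=\frac{\sinh2\pi y}{(\cosh2\pi y+\tau)^2}.
\]
Its logarithmic derivative $L_\tau=\partial_y\log T_\tau$ is strictly increasing in $\tau$. We show that for each $\alpha$ there is $\tau_0$ such that $Q/T_{\tau_0}$ has negative derivative in $y$.

Put $\beta=\alpha-\frac12$, and suppose first that $\beta>0$. The density $\omega(u)=\pi/(1+\cosh2\pi u)$ has Fourier transform $(s/2)/\sinh(s/2)$. Therefore
\[
\psi_1(z)=\int_0^\infty e^{-(z-\frac12)s}\frac{s/2}{\sinh(s/2)}\,ds=\int_\R\frac{\omega(u)\,du}{z-\frac12-\ii u}.
\]
Taking imaginary parts gives
\begin{equation}\label{eq:P}
P(\alpha,y)=\int_0^\infty k(y,u)\frac{u\,du}{\beta^2+u^2},\qquad k(y,u)=\omega(y-u)-\omega(y+u)=2\pi\sinh(2\pi u)\,T_{\cosh2\pi u}(y).
\end{equation}
By continuity this also holds at $\beta=0$. For $0<\alpha<1$, the reflection formula $\psi_1(z)+\psi_1(1-z)=\pi^2/\sin^2\pi z$ reads
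\begin{equation}\label{eq:refl}
P(\alpha,y)=P(1-\alpha,y)+2\pi^2\sin(2\pi\alpha)\,T_{-\cos2\pi\alpha}(y).
\end{equation}
From \eqref{eq:P} and \eqref{eq:refl} we obtain, for every $\alpha>0$,
\[
Q=\int_0^\infty k(y,u)h(u)\,du+R(y)T_{\tau_0}(y),\qquad h(u)=\frac{u\,(2\beta-\kappa(\beta^2+u^2))}{(\beta^2+u^2)^2},
\]
where $R$ and $\tau_0$ are as follows.
\begin{itemize}
\item If $\beta>0$, then $R=0$. There is $u_0\ge0$ such that $h>0$ on $(0,u_0)$ and $h<0$ on $(u_0,\infty)$. We take $\tau_0=\cosh2\pi u_0$.
\item If $\beta=0$, differentiating \eqref{eq:refl} gives $-\partial_\alpha P=2\pi^3T_1$. So $R=2\pi^3$ and $\tau_0=1$, and $h<0$.
\item If $\beta<0$, then $h<0$, $\tau_0=-\cos2\pi\alpha<1$, and
\[
R(y)=-4\pi^3\cos2\pi\alpha-2\pi^2\kappa\sin2\pi\alpha+\frac{8\pi^3\sin^22\pi\alpha}{\cosh2\pi y+\tau_0}.
\]
\end{itemize}
In all cases $R'\le0$, and $h(u)(\cosh2\pi u-\tau_0)<0$ for almost every $u$. Hence
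\[
\partial_yQ-L_{\tau_0}Q=\int_0^\infty k(y,u)h(u)\big(L_{\cosh2\pi u}-L_{\tau_0}\big)du+R'T_{\tau_0}<0,
\]
as claimed.

As $y\to0$, the ratio $Q/T_{\tau_0}$ tends to a positive multiple of $G''(\alpha)$, which has the sign of $\theta-\alpha$. This gives the statements on signs. Smoothness follows from the implicit function theorem. Finally $y(\alpha)\to0$ as $\alpha\uparrow\theta$, because a positive limit point would be a zero of $Q(\theta,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contour}]
By Lemma \ref{lem:sign}, $m(\alpha)=\Re f(\alpha+\ii y(\alpha))$. In particular $m$ is continuous and $m(\theta)=0$. The three-lines theorem applied to $e^{-f}$ shows that $m$ is concave. Part (b) follows from the definition of $m$ and \eqref{eq:gamma}, since $Y/\alpha_*\le C\Lambda$.

\emph{Near $\theta$.} By \eqref{eq:taylor}, $\Im f'>0$ at $\theta_-+\ii\ell/\sigma$, so $y(\theta_-)>\ell/\sigma$. The first bound in \eqref{eq:local} at $|y|=\ell$, together with the monotonicity from Lemma \ref{lem:sign}, now gives (d), provided that $\eta(\theta_-)=y(\theta_-)$. It also gives $m(\theta_-)\le-c\Lambda$. By concavity,
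\begin{equation}\label{eq:m}
m(\theta-p/\sigma)\le-c\Lambda p\qquad(1\le p<\Lambda).
\end{equation}

\emph{Near $0$.} For $|z|\le3\alpha_*$, the Laurent expansions of the polygamma functions and the bounds $x/t\le C/\vartheta$ and $\cI\le Ct\vartheta^{-3}$ give
\[
f'(z)=-tz^{-3}(1+O(|z|/\vartheta)),\qquad f''(z)=3tz^{-4}(1+O(|z|/\vartheta)).
\]
So for $\alpha\le\alpha_*$ the point $z=\alpha+\ii y(\alpha)$ has argument $\pi/3+O(\alpha/\vartheta)$. At this point $y'(\alpha)=-\Im f''(z)/\Re f''(z)\in[1,2]$, and
\[
m'(\alpha)=\Re f'(z)\ge ct/\alpha^3\ge c\Lambda^3/\alpha .
\]
The derivative of $\mu-m$ is $O(\Lambda^2/\alpha)$ on $(0,\alpha_*]$. Hence $\mu$ is increasing there.

\emph{Proof of (c).} Let $\alpha=\theta-p/\sigma\in[\alpha_*,\theta]$. On this interval $|\psi|\le C\sigma\log\Lambda$, so
\[
\mu(\alpha)+\Lambda(\theta_+-\alpha)\le m(\alpha)+Cp\log\Lambda+\theta(p+1).
\]
For $p\le1$ this is at most $\log\cL$, because $m(\alpha)\le f(\alpha)\le1$. For $p\ge1$ it is at most $-c\Lambda p$, by \eqref{eq:m}. In particular $\mu(\alpha_*)\le-c\Lambda^2$. For $\alpha<\alpha_*$ we conclude from $\mu(\alpha)\le\mu(\alpha_*)$ and $\Lambda\theta_+\le2\Lambda^2/N$.

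\emph{Definition of $\eta$ and proof of (a).} By Lemma \ref{lem:app}, $|f'|\le L:=C\Lambda^4/\vartheta$ on $\Re z\ge\alpha_*$. Thus $m$ is $L$-Lipschitz on $[\alpha_*,\theta]$. Take a partition of $[\alpha_*,\theta]$ that contains $\theta_-$ and whose steps lie between $1/(4L)$ and $1/(2L)$. Let $\eta$ be the linear interpolation of $y(\cdot)$ along this partition, and put $\eta=y(\cdot)$ on $(0,\alpha_*]$. Its Lipschitz constant is at most $CYL\le C\Lambda^5$.

For $\alpha\ge\alpha_*$, the intermediate value theorem gives $\alpha'$ in the same step of the partition with $y(\alpha')=\eta(\alpha)$. Hence
\[
\Re f(\alpha+\ii\eta(\alpha))\le m(\alpha')+\tfrac12\le m(\alpha)+1 .
\]
For $\alpha\le\alpha_*$ the left side equals $m(\alpha)$. Now (a) follows from \eqref{eq:gamma}.
\end{proof}

\section{Comparison of Howitt--Warren flows}\label{sec:univ}

We now prove Theorem \ref{th:univ}. Its first statement is the case $k=2$ of the second. By (P1), the flow with measure $\nu$ and the uniform flow have the same $k$-point motions.

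Fix an even integer $p\ge\max(k+2,44/\e)$. Applying the scaling in (P1) with a bounded factor, we may assume that $t$ is an integer and that $\lambda$ is larger than any prescribed constant. From now on constants may depend on $k$, $\e$, $p$ and the original $\nu$. Put
\[
\xi=x/t,\qquad T=\lfloor\xi^{-4}t^{-\e}\rfloor .
\]
For large $t$ we have
\begin{equation}\label{eq:scales}
\xi\le Ct^{-\frac2{9k-1}-\e},\qquad T\le t^{1-\e},\qquad \xi^2T\ge t^{\e},\qquad \sigma\asymp(t\xi^4)^{1/3}\to\infty .
\end{equation}

An \emph{environment} is a sequence of independent kernels $\K_1,\dots,\K_t$, each distributed as the unit-time kernel of one of the two flows. All estimates below are uniform over environments. A \emph{window} $\cW$ is a set of consecutive indices, and we write
\[
U_\cW(y,y')=\Big(\prod_{j\in\cW}\K_j\Big)(y,[y',\infty)),\qquad U_j=U_{\{j\}},\qquad \Z=U_{\{1,\dots,t\}}(0,x).
\]
Let $\g_n$ be the centered Gaussian law of variance $n$, and let $q_n(d)=\g_n([d,\infty))$. Then $\E U_\cW(y,y')=q_{|\cW|}(y'-y)$. Throughout, $\|\cdot\|_p$ is the norm in $L^p(\P)$.

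By (P3), $U_\cW(\cdot,y')$ is the distribution function of a probability measure $\hat\K_\cW(y',\cdot)$, the \emph{dual kernel}. By Fubini's theorem, dual kernels compose in reverse order. Moreover, if $\cW$ is the concatenation of $\cW_1,\cW_2,\cW_3$, then
\begin{equation}\label{eq:comp}
U_\cW(y,y')=\iint U_{\cW_2}(z,z')\,\K_{\cW_1}(y,dz)\,\hat\K_{\cW_3}(y',dz').
\end{equation}
Monotonicity also gives $U_{\cW_1\cup\cW_2}(y,y'')\ge U_{\cW_1}(y,y')\,U_{\cW_2}(y',y'')$.

\subsection{One unit of time}
Let $\chi(y)=e^{-|y|}$. For a finite signed measure $\Pi$ on $\R^2$ put
\[
\Pi^\chi(y)=\iint\chi(y-z)\chi(y-z')\,|\Pi|(dz,dz').
\]
Since $\log\Pi^\chi$ is $2$-Lipschitz, $\|\Pi^\chi\|_{L^j}\le C\|\Pi^\chi\|_{L^i}$ for $2\le i\le j\le p$. Write $\kappa_j$ for the $j$-th cumulant.

\begin{lemma}\label{lem:cum}
Let $\delta>0$. If $\lambda$ is large enough, then for every $\Pi$ the variable $X=\int U_1\,d\Pi$ satisfies
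\[
|\kappa_j(X)|\le\delta\|\Pi^\chi\|_{L^j}^j\quad(2\le j\le p),\qquad \|X-\E X\|_p\le\delta\|\Pi^\chi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the joint cumulant of the variables $V_i=U_1(z_i,z_i')$, $1\le i\le j$. Let $D$ be the diameter of the set of all points $z_i,z_i'$. We bound $\kappa$ in three ways.

First, $|\kappa|\le C\min_i\E|V_i-\E V_i|$, which is at most $C\min_ie^{-(z_i-z_i')^2/2}$.

Second, suppose that the $z_i$ form two nonempty groups separated by a gap $l$. In the discrete model of (P2), replace $V_i$ by the quenched probability of the same event intersected with the event that the walk stays within distance less than $l/2$ of its start. The two groups become independent, so the joint cumulant vanishes. In the diffusive limit, the replacement changes each variable by at most $Ce^{-l^2/8}$ in $L^1$. Mixed moments converge by (P2), so $|\kappa|\le Ce^{-l^2/8}$.

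There is always a gap of length at least $D/(2j)$ among the $2j$ points. So these two bounds give $|\kappa|\le Ce^{-cD^2}$, with constants depending only on $p$.

Third, for the two-point motion started at $(0,0)$, the martingale problem gives
\[
\E\int_0^1\mathbf 1_{X_1=X_2}\,ds=\lambda^{-1}\E\max(X_1(1),X_2(1))\le2/\lambda .
\]
So as $\lambda\to\infty$ this motion converges to two independent Brownian motions. The joint distribution functions at time $1$ converge uniformly. Hence $\operatorname{Var}V_i\to0$, and $\kappa\to0$, uniformly in the points.

It follows that for any $\delta'>0$ and large $\lambda$,
\[
|\kappa|\le\delta'e^{-2j(D+1)}\le\delta'\int\prod_i\chi(y-z_i)\chi(y-z_i')\,dy .
\]
Integrating against $|\Pi|^{\otimes j}$ gives the first claim. The second follows by expanding the $p$-th central moment in cumulants and taking $\delta'$ small.
\end{proof}

\subsection{Moment bounds}
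Let $\rho_n=\K_1\cdots\K_n(0,\cdot)$, and put $a_n(y)=\|\chi*\rho_n(y)\|_p^2$ and $b_n=(\chi*\g_n)^2$. Let $u$ be the distribution function of a finite signed measure $\pi$. Revealing the kernels one at a time writes $\int u\,d\rho_n-\int u\,d\g_n$ as the sum of the martingale increments
\[
\iint(U_{i+1}-\E U_{i+1})(z,z')\,\rho_i(dz)\,(\g_{n-1-i}*\pi)(dz'),\qquad 0\le i<n .
\]
Burkholder's inequality, Lemma \ref{lem:cum} and Minkowski's inequality therefore give
\begin{equation}\label{eq:burk}
\Big\|\int u\,d\rho_n-\int u\,d\g_n\Big\|_p^2\le C\delta^2\sum_{i<n}\int a_i\,\big(\chi*|\g_{n-1-i}*\pi|\big)^2dy,
\end{equation}
where $C$ depends only on $p$. Given $v\in[0,\frac12]$, a tilde on a function with index $n$ denotes multiplication by $e^{2vy-v^2n}$.

\begin{lemma}\label{lem:mom}
If $\lambda$ is large enough and $v^4n\le1$, then
\[
\|\tilde a_n\|_{L^1}\le C(n+1)^{-1/2},\qquad \|\tilde a_n\|_{L^\infty}\le C(n+1)^{-1}.
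\]
The same bounds hold for $b_n$. They also hold for $\check a_n(y)=\|(\chi*\hat\K_\cW(d,\cdot))(d-y)\|_p^2$, where $|\cW|=n$ and $d\in\R$.
\end{lemma}

\begin{proof}
Multiplying $\g_n$ by $e^{vy-v^2n/2}$ translates it by $vn$. The function $\chi_v=e^{vy}\chi$ and its derivative are bounded in $L^1$ and $L^\infty$, and $e^{vy}\chi'=\chi_v'-v\chi_v$. This gives the bounds for $b_n$. For $h_l=(\chi*|\g_l*\chi'|)^2$ it gives
\[
\|\tilde h_{l-1}\|_{L^1}\le Cw_l,\qquad \|\tilde h_{l-1}\|_{L^\infty}\le Cw_l\,l^{-1/2},\qquad w_l=l^{-3/2}+v^2l^{-1/2}.
\]
Since $v^4n\le1$, we have $\sum_{l\le n}w_l\le5$, and $w_l\le2/l$ for $l\le n$. Taking for $u$ the translates of $\chi$ in \eqref{eq:burk}, we get
\[
\tilde a_n\le2\tilde b_n+C\delta^2\sum_{i<n}\tilde a_i*\tilde h_{n-1-i}.
\]
Suppose that the two bounds hold for all $i<n$ with a constant $A$. The terms with $i\ge n/2$ sum to at most $CAn^{-1/2}$ in $L^1$ and $CAn^{-1}$ in $L^\infty$, because $\sum w_l\le5$. The terms with $i<n/2$ satisfy the same bounds. Indeed $\sum_{i<n/2}\|\tilde a_i\|_{L^1}\le CA\sqrt n$, while $\tilde h_{n-1-i}$ is at most $C/n$ in $L^1$ and $Cn^{-3/2}$ in $L^\infty$. So the bounds hold at $n$ with constant $C+C\delta^2A$. The induction closes when $\delta$ is small.

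The argument used only independence, the mean of $U_j$, and Lemma \ref{lem:cum}. These properties are invariant under translation and under $U_j(y,y')\mapsto U_j(-y',-y)$, which replaces a kernel by the reflection of its dual. This gives the bounds for $\check a_n$.
\end{proof}

\begin{lemma}\label{lem:win}
Let $\cW$ be a window of length $n\in[T,2T]$, and let $d=y'-y\le2\xi n$. Then
\begin{equation}\label{eq:conc}
\|U_\cW(y,y')/q_n(d)-1\|_p^2\le Ct^{-\e/2}.
\end{equation}
Suppose that the index $j\in\cW$ has $i$ indices of $\cW$ before it and $l$ after it, and put $m=1+\min(i,l)$. Write $U_\cW(y,y')=\int U_j\,d\Pi$ as in \eqref{eq:comp}. Then for $2\le s\le p$,
\begin{equation}\label{eq:infl}
\Big\|\,\|\Pi^\chi\|_{L^s}\Big\|_p^s\le C\,q_n(d)^s\,\xi^sm^{-(s-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $y=0$. Take $v=d_+/n\le2\xi$, so that $v^4n\le1$ and $-2vd+v^2n=-d_+^2/n$. The Gaussian tail bound and \eqref{eq:scales} give
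\begin{equation}\label{eq:gauss}
e^{-d_+^2/n}\le C(1+d_+^2/n)\,q_n(d)^2\le C\xi^2n\,q_n(d)^2 .
\end{equation}
Hence Lemma \ref{lem:mom} yields
\[
\sup_za_i(z)\check a_l(d-z)\le Cq_n(d)^2\,\frac{\xi^2}{m},\qquad \int a_i(z)\check a_l(d-z)\,dz\le Cq_n(d)^2\,\frac{\xi^2}{\sqrt m},
\]
and the same holds with $b_l$ in place of $\check a_l$. Using this in \eqref{eq:burk} with $\pi=\delta_d$ bounds the left side of \eqref{eq:conc} by $C\xi^2\sqrt T\le Ct^{-\e/2}$.

The measure $\Pi$ is a product of two independent measures, so $\|\Pi^\chi(z)\|_p^2=a_i(z)\check a_l(d-z)$. By Minkowski's inequality, the left side of \eqref{eq:infl} is at most $\int\|\Pi^\chi(z)\|_p^s\,dz$. The two bounds above now give \eqref{eq:infl}.
\end{proof}

\subsection{Localizing the slope}
Let $\cW$ be a window of length $T$. By \eqref{eq:comp}, $\Z$ is the integral of $U_\cW$ against a probability measure that depends only on the kernels outside $\cW$. Let $\Pi_0$ be the restriction of this measure to $\{y'-y\le2\xi T\}$, and put $\Z^\circ=\int U_\cW\,d\Pi_0$.

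\begin{lemma}\label{lem:slope}
For large $t$ we have $\P(\Z-\Z^\circ>t^{-2}\Z)\le t^{-2}$.
\end{lemma}

\begin{proof}
Choose windows $\cW=\cW_0\subset\dots\subset\cW_M=\{1,\dots,t\}$ with lengths $\tau_{i+1}=\min(2\tau_i,t)$. Then $1\le M\le C\log t$. Put $v_i=(2-i/M)\xi$.

Given the environment, run a particle forward from $0$, and an independent dual particle backward from $x$. Write $\mathsf E$ for the expectation over these two particles. Let $Y_i$ be the position of the first at the start of $\cW_i$, let $Y_i'$ be that of the second at the end of $\cW_i$, and put $D_i=Y_i'-Y_i$. By \eqref{eq:comp}, the variables $V_i=U_{\cW_i}(Y_i,Y_i')$ form a martingale under $\mathsf E$ as $i$ decreases, with mean $\Z$. Since $D_M=v_M\tau_M$,
\[
\Z-\Z^\circ\le\sum_{i<M}Z_i,\qquad Z_i=\mathsf E\big[V_i;\ D_i>v_i\tau_i,\ D_{i+1}\le v_{i+1}\tau_{i+1}\big].
\]
Fix $i$, write $\tau=\tau_{i+1}$, and condition on the kernels outside $\cW_{i+1}$. This determines
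\[
Q_i=\mathsf E\big[e^{-(D_{i+1})_+^2/2\tau};\ D_{i+1}\le v_{i+1}\tau\big].
\]

We first bound $Z_i$ from above. Suppose $D_{i+1}=d\le v_{i+1}\tau$, and average over the kernels in $\cW_{i+1}$. The resulting contribution to $Z_i$ is at most $\P(B+B'\ge d,\ B\ge v_i\tau_i)$, where $B$ and $B'$ are independent with laws $\g_{\tau_i}$ and $\g_{\tau-\tau_i}$. Apply the exponential Markov inequality with $v(B+B')+wB$, where $v=d_+/\tau$ and $w=v_i-v\ge\xi/M$. This bounds the probability by $\exp(-d_+^2/2\tau-w^2\tau_i/2)$. Hence, with probability at least $1-t^{-3}$,
\[
Z_i\le t^3e^{-\xi^2\tau_i/2M^2}Q_i .
\]

We next bound $\Z$ from below. Cut $\cW_{i+1}$ into at most $\tau/T$ windows with lengths in $[T,2T]$, and use supermultiplicativity along the straight line from $y$ to $y+d$. By \eqref{eq:conc}, each factor is at least half its mean, outside an event of probability $Ct^{-\e p/4}\le t^{-10}$. By \eqref{eq:gauss}, for each $y$ and each $d\le2\xi\tau$ we thus have
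\[
\P\big(U_{\cW_{i+1}}(y,y+d)<t^{-\tau/T}e^{-d_+^2/2\tau}\big)\le t^{-9}.
\]
Apply Markov's inequality to the part of $Q_i$ that comes from pairs $(Y_{i+1},Y'_{i+1})$ for which this event occurs. With probability at least $1-2t^{-9}$, we get $\Z=\mathsf EV_{i+1}\ge\frac12t^{-2\tau_i/T}Q_i$.

Since $\xi^2T\ge t^\e$, the two bounds together give $Z_i\le t^{-3}\Z$. Summing over $i$ completes the proof.
\end{proof}

\subsection{The replacement argument}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Let $\varphi$ be smooth and constant near $\pm\infty$. Put $\Phi(z)=\varphi\big((\log z+\cI+\psi(\theta))/\sigma\big)$ for $z\ge0$. Then $|z^s\Phi^{(s)}(z)|\le C/\sigma$ for $1\le s\le p$. For $X\ge0$ and $\bar X>0$,
\begin{equation}\label{eq:tay}
\Big|\Phi(X)-\sum_{s<p}\frac{\Phi^{(s)}(\bar X)}{s!}(X-\bar X)^s\Big|\le C\,|X/\bar X-1|^p .
\end{equation}
Indeed, this is Taylor's formula if $|X/\bar X-1|\le\frac12$, and otherwise each term obeys the bound separately.

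Consider two environments that differ only in the type of $\K_j$. Choose a window $\cW\ni j$ of length $T$ for which the number $m$ of Lemma \ref{lem:win} is at least $m_j=\min(T/3,\,j,\,t+1-j)$. Let $X$ and $X'$ be the values of $\Z^\circ$ in the two environments. By Lemma \ref{lem:slope}, replacing $\Z$ by $\Z^\circ$ changes $\E\Phi$ by $O(t^{-2})$.

We have $X=\int U_j\,d\Pi$ and $X'=\int U_j'\,d\Pi$, where the measure $\Pi$ is the same for both and is determined by the other kernels. Let $\E_j$ be the conditional expectation given those kernels. Put
\[
\bar X=\E_jX=\E_jX',\qquad \hat X=\int q_T(y'-y)\,\Pi_0(dy,dy').
\]
If $\hat X=0$ then $X=X'=0$, so we may work on $\{\hat X>0\}$. Condition on the kernels outside $\cW$, and integrate the bounds of Lemma \ref{lem:win} against $\Pi_0$ by Minkowski's inequality. This gives
\begin{equation}\label{eq:mix}
\|\bar X/\hat X-1\|_p^2\le Ct^{-\e/2},\qquad \Big\|\,\|\Pi^\chi\|_{L^s}/\hat X\Big\|_p^s\le C\xi^sm_j^{-(s-1)/2}\quad(2\le s\le p).
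\end{equation}
In particular, the event $\mathcal E=\{\bar X\ge\hat X/2,\ \|\Pi^\chi\|_{L^2}\le\hat X\}$ has probability $1-O(t^{-10})$.

The two flows have the same $k$-point motions. So under $\E_j$, the cumulants of $X$ and $X'$ agree up to order $k$, and so do their central moments. For $k<s<p$, the difference of the $s$-th central moments is a sum of products of cumulants, each containing a cumulant of order at least $k+1$. By Lemma \ref{lem:cum} it is at most $C\|\Pi^\chi\|_{L^{k+1}}^{k+1}\|\Pi^\chi\|_{L^2}^{s-k-1}$. On $\mathcal E$, \eqref{eq:tay} and Lemma \ref{lem:cum} therefore give
\[
|\E_j\Phi(X)-\E_j\Phi(X')|\le\frac C\sigma\Big(\frac{\|\Pi^\chi\|_{L^{k+1}}}{\hat X}\Big)^{k+1}+C\Big(\frac{\|\Pi^\chi\|_{L^2}}{\hat X}\Big)^p .
\]
By \eqref{eq:mix}, changing the type of $\K_j$ changes $\E\Phi(\Z)$ by at most $C\sigma^{-1}\xi^{k+1}m_j^{-k/2}+Ct^{-2}$.

Now change the kernels one at a time, from the flow with measure $\nu$ to the uniform flow. By \eqref{eq:scales}, the total change of $\E\varphi(\Xi)$ is at most
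\[
\frac C\sigma\,\xi^{k+1}\big(t\,T^{-k/2}+\log t\big)+\frac Ct\le C\,t^{\frac23+\frac{k\e}2}\,\xi^{\frac{9k-1}3}+o(1)\le C\,t^{\e(\frac k2-\frac{9k-1}3)}+o(1),
\]
which tends to zero. For the uniform flow $N\to\infty$, so Theorem \ref{th:main} completes the proof.
\end{proof}

\appendix
\section{Estimates on polygamma functions}\label{app}

Take $\lambda=1$. We use the series $\psi_j(z)=(-1)^{j+1}j!\sum_{n\ge0}(z+n)^{-j-1}$ for $j\ge1$. It gives
\begin{equation}\label{eq:psi}
|\psi_j(z)|\le C_j|z|^{-j}(1+|z|^{-1})\qquad(\Re z\ge-\tfrac12),
\end{equation}
with a matching lower bound for real $z>0$.

The Cauchy--Schwarz inequality gives $\psi_2\psi_4>\psi_3^2$ on $(0,\infty)$. Hence $x(\cdot)$ is a decreasing bijection of $(0,\infty)$, as observed in \cite{BR}. Since $G''(\alpha)=|\psi_2(\alpha)|\,(t\,x(\alpha)-x)$, the function $G''$ has the sign of $\theta-\alpha$, and $\cI=\max_{\alpha>0}G'(\alpha)$.

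\begin{lemma}\label{lem:app}
With $\vartheta=\min(\theta,1)$ and $\Lambda=\sigma\theta$, and with absolute constants,
\[
\frac xt\asymp\frac1\theta,\qquad \sigma^3\asymp\frac t{\theta^4\vartheta},\qquad \Lambda^3\asymp\frac t{\theta\vartheta},\qquad \cI\asymp x\psi_1(\theta)\asymp\frac{t}{\theta^2\vartheta}\asymp\sigma\Lambda^2 .
\]
For $1\le j\le4$ and $\Re z\ge-\frac12$,
\[
|G^{(j)}(z)|\le Ct\,(\theta^{-1}+|z|^{-1})(1+|z|^{-1})\,|z|^{-j}.
\]
In particular $|G^{(j)}(z)|\le C\Lambda^3|z|^{-j}$ if also $|z|\ge\theta/2$.
\end{lemma}

\begin{proof}
The estimate on $x/t$ and the bounds on $G^{(j)}$ follow from \eqref{eq:psi}. We have
\[
\sigma^3=\frac t4\,\frac{\psi_2\psi_4-\psi_3^2}{|\psi_2|}(\theta).
\]
The coefficient of $t$ is positive and continuous in $\theta$. It is asymptotic to $\frac32\theta^{-5}$ at $0$ and to $\frac12\theta^{-4}$ at infinity. This gives the estimates on $\sigma$ and $\Lambda$, and also $N^3\asymp\min(t/\theta^2,t/\theta^4)$. Finally, $|\psi_2(\alpha)|\le2\psi_1(\alpha)/\alpha$ for $\alpha>0$, so
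\[
x\psi_1(\theta)\ge\cI\ge G'(2t/x)\ge\tfrac x2\,\psi_1(2t/x).
\]
Both ends are of order $t/(\theta^2\vartheta)$.
\end{proof}

\end{document}
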